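\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
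\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\renewcommand{\phi}{\varphi}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\AD}{\mathrm{A}(\mathbb{D})}
\newcommand{\CT}{\mathrm{C}(\mathbb{T})}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{e}}}
\newcommand{\is}{\mathrm{is}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qforal}{\quad\text{for all}\ }
\newenvironment{sbmatrix}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}

\begin{document}
\title[Semicrossed products by arbitrary endomorphisms]
{Semicrossed products of the disk algebra by arbitrary endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha(f)=f\circ\phi$, where $\phi$ is any function in the closed unit ball of the disk algebra $\AD$. We compute the C*-envelope of $\AD\times_\alpha\bZ^+$, which was known for finite Blaschke products. If $\|\phi\|<1$, it is the Cuntz algebra $\O_2$. If $\|\phi\|=1$ and $\phi$ is not inner, it is the universal C*-algebra of a coisometry $A$ and an isometry $T$ with $AT=T\phi(A)$. This algebra is $\O_\infty$ when some iterate of $\phi$ has norm less than $1$, and in general it is classified by the Toeplitz algebra of the dynamical system which $\phi$ induces on the largest invariant subset of the circle. The proofs rest on a dilation theorem and a formula for the C*-envelope, both valid for endomorphisms of much more general operator algebras.
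\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\A$ be an operator algebra and let $\alpha$ be an endomorphism of $\A$. Throughout, operator algebras are unital, and their representations and endomorphisms are unital and completely contractive. A \textit{covariant representation} of $(\A,\alpha)$ consists of a representation $\rho:\A\to\B(\H)$ and a contraction $T$ with
\[ \rho(a)T=T\rho(\alpha(a)) \qforal a\in\A. \]
It is called \textit{isometric} when $T$ is an isometry. Each such pair represents the formal polynomials with coefficients in $\A$ by $\sum\ft^ia_i\mapsto\sum T^i\rho(a_i)$. Completing the polynomials in the supremum of the resulting matrix seminorms gives the \textit{semicrossed product} $\A\times_\alpha\bZ^+$, a construction which goes back to Peters \cite{Pet}. Using only the isometric pairs gives the \textit{isometric semicrossed product} $\A\times^{\is}_\alpha\bZ^+$.

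The endomorphisms of the disk algebra are the maps $\alpha(f)=f\circ\phi$ with $\phi\in\AD$ and $\|\phi\|\le1$. Such a map extends to a $*$-endomorphism of $\CT$ exactly when $\phi$ is inner, that is, a finite Blaschke product or a unimodular constant. For these $\phi$, Davidson and Katsoulis \cite{DK} imbedded $\AD\times_\alpha\bZ^+$ in $\CT\times_\alpha\bZ^+$, and deduced in the non-constant case that the C*-envelope is the crossed product of a solenoid.

The purpose of this paper is to find the C*-envelope for every $\phi$ (Theorem~\ref{T:disk}). When $\phi$ is not inner, the answer is of a different kind. Contractions satisfying $AT=T\phi(A)$ always dilate to a coisometry and an isometry satisfying the same relation, but in general neither can be made unitary. The C*-envelope is $\O_2$ if $\|\phi\|<1$. For the remaining non-inner $\phi$ it is the universal C*-algebra of such a coisometry and isometry. Its structure is governed by the set $E_\phi$ of points whose forward orbit stays on $\bT$. It is $\O_\infty$ when $E_\phi$ is empty, and otherwise it is an extension of the Toeplitz algebra of $(E_\phi,\phi)$ by a stable Kirchberg algebra. This quotient is a complete isomorphism invariant for the envelope (Theorem~\ref{T:class}). We also determine when $\AD\times_\alpha\bZ^+$ is hyperrigid (Theorem~\ref{T:hyper}).

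Two general theorems come first. Theorem~\ref{T:iso} shows that if covariant representations have isometric dilations for the identity map of $\A$, then they have them for every endomorphism of $\A$. This applies to all tensor algebras of C*-correspondences and to their adjoints. Theorem~\ref{T:env} identifies $\cenv(\A\times^{\is}_\alpha\bZ^+)$ as a crossed product by a completely positive map, for every $\alpha$, whenever $\A^*$ is semi-Dirichlet. This covers all Dirichlet algebras and the adjoints of all tensor algebras. We do not compute the envelope when $\A$ is itself a general tensor algebra.

Unitary dilations for automorphisms of $\AD$ are due to Buske and Peters \cite{BP}. C*-envelopes of semicrossed products of C*-algebras are computed in \cite{Pet2, KK, Kak}, and automorphisms of general operator algebras are studied in \cite{KK, DK2}; see the survey \cite{DFK}. Apart from \cite{DK}, the closest work is \cite{DK2}, which uses commutant lifting to treat endomorphisms that extend to $*$-endomorphisms of $\cenv(\A)$. No such extension is assumed here, and $\alpha$ need not be isometric or injective. Our tools include the semi-Dirichlet property of \cite{DK2}, the associated C*-covers of Humeniuk, Katsoulis and Ramsey \cite{HKR}, and the crossed products of Kwa\'sniewski \cite{Kwa}.

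\section{Covariant Representations}\label{S:general}

A representation $\sigma$ on $\K\supset\H$ is a \textit{dilation} of $\rho$ if $\rho=P_\H\sigma(\cdot)|_\H$. It is an \textit{extension} if $\H$ is invariant, and a \textit{coextension} if $\K\ominus\H$ is invariant. We apply these terms to covariant pairs by regarding them as representations of $\A\times_\alpha\bZ^+$. A representation is \textit{maximal} if it is a direct summand of each of its dilations. By Dritschel and McCullough \cite{DM}, every representation has a maximal dilation, and maximal representations extend to $*$-representations of the C*-envelope. The \textit{Shilov ideal} of $\A$ in a C*-cover is the largest ideal whose quotient map is completely isometric on $\A$. The quotient by it is $\cenv(\A)$.

\begin{thm}\label{T:iso}
For an operator algebra $\A$, the following are equivalent.
\begin{enumerate}
\item Every covariant representation of $(\A,\id)$ dilates to an isometric one.
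\item For every endomorphism $\alpha$ of $\A$, every covariant representation of $(\A,\alpha)$ dilates to an isometric one.
\end{enumerate}
When they hold, $\A\times_\alpha\bZ^+=\A\times_\alpha^{\is}\bZ^+$ for every $\alpha$.
\end{thm}

\begin{proof}
Only the implication from (1) to (2) needs proof. It is enough to show that $T$ is an isometry whenever $(\rho,T)$ is a maximal covariant representation of $(\A,\alpha)$, say on $\H$.

Let $\rho_0=\rho\circ\alpha$ and $\rho_1=\rho$ act on two copies $\H_0$ and $\H_1$ of $\H$. The contraction $\begin{sbmatrix}0&0\\T&0\end{sbmatrix}$ commutes with $\rho_0\oplus\rho_1$. By (1), this pair dilates to a representation $\tau$ and a commuting isometry $V$ on a space $\L$. After restricting to the invariant subspace generated by $\H_0\oplus\H_1$, we may assume that the dilation is a coextension. Thus the projections $P_i:\L\to\H_i$ satisfy
\[ P_i\tau(a)=\rho_i(a)P_i \qand P_1V=TP_0 . \]
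The subspace $\M=V(\ker P_0)$ is closed, invariant for $\tau$, and orthogonal to both $\H_1$ and $V\H_0$. Let $\sigma$ be the compression of $\tau$ to $\K=\L\ominus\M$. Identifying $\H$ with $\H_1\subset\K$, we see that $\sigma$ is a coextension of $\rho$.

Regard $J=V|_{\H_0}$ as an isometry of $\H$ into $\K$. Then $P_\H J=T$. For $h\in\H_0$ we have $\tau(a)h-\rho_0(a)h\in\ker P_0$, and therefore
\[ \sigma(a)Jh=P_\K V\tau(a)h=J\rho(\alpha(a))h . \]
Now put $S=JP_\H\in\B(\K)$. Then $P_\H S=TP_\H$ and
\[ \sigma(a)S=J\rho(\alpha(a))P_\H=JP_\H\sigma(\alpha(a))=S\sigma(\alpha(a)). \]
So $(\sigma,S)$ is a covariant coextension of $(\rho,T)$. Maximality forces $S\H\subset\H$, whence $T=J$ is an isometry.
\end{proof}

Condition (1) is the form of And\^o's theorem studied by Paulsen and Power \cite{PP}; see also \cite{DK2}. It holds for $\AD$ by \cite{And}, and for all tensor algebras of C*-correspondences by \cite[Section 12]{DK2}. It also passes from $\A$ to $\A^*$. Indeed, a representation and a commuting isometry $V$ extend to the direct limit of $\H\xrightarrow{V}\H\xrightarrow{V}\cdots$, where $V$ becomes unitary, and one can then take adjoints.

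We turn to the C*-envelope. For the rest of this section, assume that $\A^*$ is \textit{semi-Dirichlet}, which means that $\A\A^*\subset\ol{\A+\A^*}$ in $\cenv(\A)$. This is clear for Dirichlet algebras, and it holds when $\A^*$ is a tensor algebra \cite{DK2}.

\begin{defn}
A C*-cover $\fB\supset\A$ is a \textit{Toeplitz cover} if
\begin{enumerate}
\item[(a)] $\A\A^*$ lies in the closure $\fS$ of $\A+\A^*$ in $\fB$, and
\item[(b)] every representation of $\A$ has an extension of the form $\pi|_\A$, where $\pi$ is a $*$-representation of $\fB$.
\end{enumerate}
\end{defn}

Such a cover exists; compare the maximal semi-Dirichlet cover of \cite{HKR}. Consider the representations $\sigma=P_\K\pi(\cdot)|_\K$ of $\A$, where $\pi$ is a $*$-representation of $\cenv(\A)$ and $\K^\perp$ is invariant for $\pi(\A)$. Each determines a $*$-representation of the maximal C*-cover of $\A$. Let $\fB$ be the quotient of that cover by the intersection of their kernels. For $a,b,c,d\in\A$,
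\[ \sigma(a)\sigma(b)^*-\sigma(c)-\sigma(d)^*=P_\K\pi(ab^*-c-d^*)|_\K , \]
which gives (a). By Arveson's dilation theorem \cite{Arv} and Sarason's lemma, any representation of $\A$ is the compression of some $\pi$ to the difference $\M_1\ominus\M_2$ of two nested invariant subspaces. Taking $\K=\M_2^\perp$ gives (b).

Fix a Toeplitz cover $\fB$. It follows from (a) that
\[ \fB=\cspan\A^*\A \qand \A\,\fS\,\A^*\subset\fS . \]
Let $\fB$ act faithfully on $\H$, apply (b) to the representation $\alpha:\A\to\B(\H)$, and compress back to $\H$. This produces a unital completely positive map $\Phi:\fB\to\fB$, uniquely determined by
\begin{equation}\label{E:Phi}
 \Phi(a^*b)=\alpha(a)^*\alpha(b) \qforal a,b\in\A .
\end{equation}
In particular, $\Phi(\fS)\subset\fS$.

For any unital completely positive map $\Phi$ on a C*-algebra $\fB$, let $\T(\fB,\Phi)$ be the universal C*-algebra generated by a unital copy of $\fB$ and an isometry $\ft$ with $\ft^*x\ft=\Phi(x)$ for $x\in\fB$. It is the Toeplitz algebra of the GNS correspondence $X=\cspan\fB\ft\fB$, whose inner product is $\ip{\zeta,\eta}=\zeta^*\eta$. Let $J_X$ be the ideal of elements of $\fB$ which act compactly on $X$ and annihilate the kernel of the left action. Identifying each element of $J_X$ with the corresponding compact operator in $\cspan XX^*$ gives the Cuntz--Pimsner algebra $\O(\fB,\Phi)$. This is the crossed product of $\fB$ by $\Phi$ in the sense of \cite{Kwa}. We use three facts.
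\begin{enumerate}
\item[(F1)] $\T(\fB,\Phi)$ acts faithfully on the Fock module $\F=\bigoplus_{n\ge0}X^{\otimes n}$ \cite{Pim,Kat}. We write $\Omega=1\in X^{\otimes0}$ for the vacuum vector.
\item[(F2)] The quotient map onto $\O(\fB,\Phi)$ is completely isometric on the closed algebra generated by $\fB$ and $\ft$ \cite{KKr}.
\item[(F3)] An ideal of $\O(\fB,\Phi)$ which is invariant under the gauge action and meets $\fB$ trivially is zero \cite[Theorem 6.4]{Kat}.
\end{enumerate}

\begin{lem}\label{L:ext}
Every isometric covariant representation $(\rho,V)$ of $(\A,\alpha)$ has an extension $(\pi|_\A,W)$, where $\pi$ is a $*$-representation of $\fB$ and $W^*\pi(x)W=\pi(\Phi(x))$ for $x\in\fB$. Consequently $\A\times^{\is}_\alpha\bZ^+$ is, completely isometrically, the closed subalgebra of $\T(\fB,\Phi)$ generated by $\A$ and $\ft$.
\end{lem}

\begin{proof}
Expanding $(a\ft-\ft\alpha(a))^*(a\ft-\ft\alpha(a))$ by means of \eqref{E:Phi} gives $0$. Hence $a\ft=\ft\alpha(a)$ in $\T(\fB,\Phi)$, and the second assertion follows from the first.

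Let $(\rho,V)$ act on $\H$. By (b), $\rho$ extends to a $*$-representation $\pi_0$ on $\K_0\supset\H$. Choose an infinite cardinal $\kappa$ exceeding $\dim\K_0$, the cardinality of $\fB$, and the dimension of the universal representation of $\fB$. Let $\pi_1$ be the sum of $\kappa$ copies of the universal representation, and let $\pi=\pi_0\oplus\pi_1$ act on $\K$. The minimal Stinespring dilation $\pi'$ of $\pi\circ\Phi$ acts on a space $\K'\supset\K$ of dimension $\kappa$. For $h,k\in\H$ and $a,b\in\A$,
\[
 \ip{\pi'(a^*b)h,k}=\ip{\rho(\alpha(b))h,\rho(\alpha(a))k}=\ip{\pi_0(a^*b)Vh,Vk}.
\]
Since $\fB=\cspan\A^*\A$, the formula $\pi'(x)h\mapsto\pi_0(x)Vh$ defines an isometry of $\cspan\pi'(\fB)\H$ into $\K_0$ which intertwines $\pi'$ and $\pi_0$. The complementary part of $\pi'$ is a sum of at most $\kappa$ cyclic representations, so it is equivalent to a subrepresentation of $\pi_1$. Together these give an isometry $W':\K'\to\K$ with $\pi(x)W'=W'\pi'(x)$ and $W'|_\H=V$. Then $W=W'|_\K$ extends $V$, and
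\[ W^*\pi(x)W=P_\K\pi'(x)|_\K=\pi(\Phi(x)). \qedhere \]
\end{proof}

\begin{thm}\label{T:env}
Suppose that $\A^*$ is semi-Dirichlet, and let $\alpha$ be any endomorphism of $\A$. Let $\fB$ be a Toeplitz cover and define $\Phi$ by \eqref{E:Phi}. Let $\fJ$ be the largest ideal of $\fB$ which lies in the Shilov ideal of $\A$ and satisfies $\Phi(\fJ)\subset\fJ$, and let $\dot\Phi$ be the map induced on $\dot\fB=\fB/\fJ$. Then
\[ \cenv(\A\times^{\is}_\alpha\bZ^+)=\O(\dot\fB,\dot\Phi). \]
If $\A$ satisfies the conditions of Theorem~\ref{T:iso}, for instance if $\A^*$ is a tensor algebra, then this is also the C*-envelope of $\A\times_\alpha\bZ^+$.
\end{thm}

\begin{proof}
The ideal $\fJ$ exists, being the closed span of all ideals with the two stated properties. We first show that the natural map $\T(\fB,\Phi)\to\T(\dot\fB,\dot\Phi)$ is completely isometric on $\A\times^{\is}_\alpha\bZ^+$.

Let $\W\subset\F$ be the linear span of the vectors
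\[ a_n^*\ft\,a_{n-1}^*\ft\cdots a_1^*\ft\,a_0^*\,\Omega, \qquad n\ge0,\ a_i\in\A . \]
Since $a^*b\ft=a^*\ft\alpha(b)$, we have $X=\cspan\A^*\ft\fB$. Hence $\W\fB$ has dense span in $\F$. Since $\ft^*a^*\ft=\alpha(a)^*$ and $\ft^*a^*\Omega=0$, the space $\W$ is invariant for $\A^*$ and $\ft^*$. Moreover
\[ \ip{\xi,s\eta}\in\fS \qforal \xi,\eta\in\W \text{ and } s\in\fS. \]
Indeed, words of different lengths contribute $0$. For words of equal length, use induction together with the identities
\[
 \ip{a^*\Omega,sb^*\Omega}=asb^* \qand
 \ip{a^*\ft\xi,sb^*\ft\eta}=\ip{\xi,\Phi(asb^*)\eta}.
\]

Let $F$ be an $m\times m$ matrix of polynomials $\sum\ft^ia_i$. By (F1), $\|F\|\le1$ in $\T(\fB,\Phi)$ if and only if $1-FF^*$ is positive on $\F^m$. By the density of the span of $\W\fB$, this holds if and only if the matrices
\begin{equation}\label{E:gram}
 \big[\ip{\xi_i,\xi_j}-\ip{F^*\xi_i,F^*\xi_j}\big]_{i,j=1}^k,
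 \qquad k\ge1,\ \xi_1,\dots,\xi_k\in\W^m,
\end{equation}
are all positive. Likewise, $\|F\|\le1$ in $\T(\dot\fB,\dot\Phi)$ if and only if the images of these matrices under the quotient map $q:\fB\to\dot\fB$ are all positive. The entries of \eqref{E:gram} lie in $\fS$. As $q$ is a unital complete isometry on $\A$, it is a complete order isomorphism on $\fS$. So the two conditions are equivalent, as claimed.

By Lemma~\ref{L:ext} and (F2), $\O(\dot\fB,\dot\Phi)$ is therefore a C*-cover of $\A\times^{\is}_\alpha\bZ^+$. We finish with a gauge argument modelled on \cite[Lemma 2.2]{DK}. The gauge automorphisms preserve $\A\times^{\is}_\alpha\bZ^+$, and hence its Shilov ideal $\J$. The ideal $\J\cap\dot\fB$ is invariant under $\dot\Phi=\ft^*(\cdot)\ft$, and its quotient map is completely isometric on $\A$. By the maximality of $\fJ$, we get $\J\cap\dot\fB=0$. Thus $\J=0$ by (F3).
\end{proof}

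If $\alpha$ extends to a $*$-endomorphism of $\cenv(\A)$, then \eqref{E:Phi} shows that the quotient map $\fB\to\cenv(\A)$ intertwines $\Phi$ with this extension. In that case $\fJ$ is the whole Shilov ideal, and the envelope is $\O(\cenv(\A),\alpha)$.

\section{The Disk Algebra}\label{S:disk}

Fix $\phi\in\AD$ with $\|\phi\|\le1$, and let $\alpha(f)=f\circ\phi$. Covariant representations of $(\AD,\alpha)$ correspond to pairs of contractions with $AT=T\phi(A)$.

Let $\fa$ be the backward shift on $\ell^2$, and identify $f\in\AD$ with $f(\fa)$ in the Toeplitz algebra $\fT=\rC^*(\fa)$. By Coburn's theorem, $\fT$ is the universal C*-algebra of a coisometry. It is a Toeplitz cover of $\AD$, because $\fa^m\fa^{*n}$ is a power of $\fa$ or of $\fa^*$, and because every contraction extends to a coisometry. The Shilov ideal is the ideal $\fK$ of compact operators. This is the smallest non-zero ideal of $\fT$, and it is generated by the projection $p=1-\fa^*\fa$ onto the first basis vector $e_0$. Put
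\[ d=\Phi(p)=1-\phi(\fa)^*\phi(\fa). \]
The image of $d$ in $\fT/\fK=\CT$ is $1-|\phi|^2$. So if $\phi$ is not inner, then $\Phi(\fK)\not\subset\fK$ and $\fJ=0$. By Theorem~\ref{T:env} and And\^o's theorem,
\begin{equation}\label{E:two}
 \cenv(\AD\times_\alpha\bZ^+)=
 \begin{cases}
 \O(\CT,\alpha)&\text{if $\phi$ is inner,}\\
 \O(\fT,\Phi)&\text{otherwise.}
 \end{cases}
\end{equation}

Write $\U_\phi=\T(\fT,\Phi)$. By \eqref{E:Phi}, this is the universal C*-algebra generated by a coisometry $\fa$ and an isometry $\ft$ with $\fa\ft=\ft\phi(\fa)$. We will use repeatedly that
\begin{equation}\label{E:X}
 X=\cspan\{\fa^{*i}\ft x: i\ge0,\ x\in\fT\} \qand p\fa^*=0 .
\end{equation}
The next proof is in the spirit of the arguments of Cuntz \cite{Cun} and Kumjian \cite{Kum} for pure infiniteness.

\begin{lem}\label{L:pi}
Suppose that $\|\phi\|=1$ and $\phi$ is not inner. Then $p$ is an infinite projection in $\U_\phi$, and for every non-zero positive $w\in\U_\phi$ there is $y\in\U_\phi$ with $y^*wy=p$.
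\end{lem}

\begin{proof}
The essential spectrum of $d$ is the range of $1-|\phi|^2$ on $\bT$, which is an interval $[0,c]$ with $c>0$. So for $n\ge1$ there is a vector $\xi_n$ in the spectral subspace of $d$ for $(\frac c{n+1},\frac cn)$ with $\ip{d\xi_n,\xi_n}=1$. Note that $\|d\xi_n\|^2\le c/n$. Let $k_n\in\fK p$ be the rank one operator taking $e_0$ to $\xi_n$, and set
\[ v_n=p\ft k_n\in p\,\U_\phi\,p . \]
Then $v_m^*v_n=k_m^*dk_n=\delta_{mn}p$. Hence $p$ is infinite.

We have $v_n^*\fa^*=0$ and $\|v_n^*\ft\|=\|k_n^*d\|=\|d\xi_n\|\to0$. By \eqref{E:X}, it follows that $\|v_n^*\zeta\|\to0$ for every $\zeta\in X$. Now $\U_\phi$ acts faithfully on $\F\otimes_\fT\ell^2$ by (F1), with cyclic vector $\Omega\otimes e_0$. Let $\omega$ be the corresponding vector state. We claim that
\[ \lim_{n\to\infty}\|v_n^*wv_n-\omega(w)p\|=0 \qforal w\in\U_\phi . \]
For $w\in\fT$, this holds because $pwp=\omega(w)p$. For $w$ in $X\U_\phi$ or $\U_\phi X^*$, we have $\omega(w)=0$ and $v_n^*wv_n\to0$. These three sets span a dense subspace, which proves the claim.

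If $w$ is positive and non-zero, choose $u\in\U_\phi$ with $\omega(u^*wu)=1$. For large $n$, the element $g=v_n^*u^*wuv_n$ is invertible in $p\,\U_\phi\,p$. Take $y=uv_ng^{-1/2}$.
\end{proof}

We can now list the envelopes. Part (1) below is the result of \cite{DK}, and part (2) makes explicit an algebra described there up to Morita equivalence. The solenoid $\S_\phi$ is the inverse limit of $(\bT,\phi)$, and $s$ is its shift.

\begin{thm}\label{T:disk}
Let $\phi\in\AD$ with $\|\phi\|\le1$, and let $\alpha(f)=f\circ\phi$. Then $\cenv(\AD\times_\alpha\bZ^+)$ is
\begin{enumerate}
\item $\rC(\S_\phi)\times_s\bZ$, if $\phi$ is a non-constant finite Blaschke product;
\item $\fT\otimes1+\fK\otimes\CT$, if $\phi$ is a unimodular constant;
\item the Cuntz algebra $\O_2$, if $\|\phi\|<1$;
\item $\U_\phi$, if $\|\phi\|=1$ and $\phi$ is not inner.
\end{enumerate}
In case $(3)$, the imbedding in $\O_2=\rC^*(s_1,s_2)$ is given by $z\mapsto s_1^*$ and
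\begin{equation}\label{E:O2}
 \ft\mapsto\sum_{n\ge0}s_1^ns_2\big(1-\phi(s_1^*)^*\phi(s_1^*)\big)^{1/2}\phi(s_1^*)^n .
\end{equation}
\end{thm}

\begin{proof}
For (1), see \cite[Corollary 2.4]{DK}. In the other cases we use \eqref{E:two}.

(2) Let $\phi=\lambda\in\bT$. The correspondence is $\CT$, with $f$ acting on the left as the scalar $f(\lambda)$. The kernel of this action is an essential ideal, so $J_X=0$ and $\O(\CT,\alpha)=\T(\CT,\alpha)$. On the Fock module $\ell^2\otimes\CT$, the isometry $\ft$ acts as $\fa^*\otimes1$ and $f$ acts as $p\otimes f+f(\lambda)(1-p)\otimes1$. These operators generate the stated algebra.

(3) Here $d\ge1-\|\phi\|^2$ is invertible. Define isometries
\[ s_1=\fa^* \qand s_2=p\ft d^{-1/2}\in X . \]
Then $s_2s_2^*\ft=p\ft$ and $s_2s_2^*\fa^*=0=p\fa^*$. By \eqref{E:X}, $p$ acts on $X$ as the non-zero compact operator $\zeta\mapsto s_2\ip{s_2,\zeta}$. Thus the left action is faithful and $p\in J_X$. So in $\O(\fT,\Phi)$ we have $s_2s_2^*=p=1-s_1s_1^*$. Next,
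\[ \ft=p\ft+\fa^*\fa\ft=s_2d^{1/2}+s_1\ft\phi(\fa). \]
Iterating this identity gives the norm convergent series \eqref{E:O2}. Hence $s_1$ and $s_2$ generate $\O(\fT,\Phi)$, which is therefore $\O_2$ by \cite{Cun}.

(4) The kernel of $\U_\phi\to\O(\fT,\Phi)$ does not contain $p$, by (F2). By Lemma~\ref{L:pi}, it is zero.
\end{proof}

In terms of operators, the theorem reads as follows.

\begin{cor}\label{C:dil}
Let $A,T\in\B(\H)$ be contractions with $AT=T\phi(A)$. There are a coisometry $U$ and an isometry $W$ on a space containing $\H$ such that $UW=W\phi(U)$ and
\[ P_\H W^mU^n|_\H=T^mA^n \qforal m,n\ge0 . \]
If $\|\phi\|<1$, one can take $U=s_1^*$ and $W$ as in \eqref{E:O2}, for a pair of Cuntz isometries $s_1,s_2$. For each non-inner $\phi$, there is a pair $(A,T)$ which has no covariant dilation $(U,W)$ with $U$ normal or with $W$ unitary.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{T:iso} and Lemma~\ref{L:ext}. For the second, take a maximal dilation. For the third, let $(A,T)$ be a maximal and completely isometric representation, so that it extends to a faithful representation of $\O(\fT,\Phi)$. Then $A$ is a non-unitary coisometry, and so is not normal. If $T$ were unitary, then $\phi(A)=T^*AT$ would be a coisometry, which forces $|\phi|=1$ on $\bT$. Finally, $(A,T)$ is a direct summand of each of its dilations.
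\end{proof}

Next we determine the algebras in case (4). Write $\phi^{(n)}$ for the $n$th iterate of $\phi$.

\begin{defn}
The \textit{boundary system} of $\phi$ is $(E_\phi,\phi)$, where
\[ E_\phi=\{z\in\bT:\phi^{(n)}(z)\in\bT \text{ for all } n\ge1\}. \]
Its Toeplitz algebra $\Q_\phi=\T(\rC(E_\phi),\alpha)$ is the universal C*-algebra generated by $\rC(E_\phi)$ and an isometry $v$ with $fv=v(f\circ\phi)$. We put $\Q_\phi=0$ if $E_\phi$ is empty.
\end{defn}

If $\phi$ is not inner, then $E_\phi$ is a proper closed subset of $\bT$. Moreover $\phi(\bD)\subset\bD$, so the compact sets $\{z\in\bT:|\phi^{(n)}(z)|=1\}$ decrease to $E_\phi$. Thus $E_\phi$ is empty if and only if $\|\phi^{(n)}\|<1$ for some $n$.

We recall some C*-algebra theory. The Toeplitz algebra of a separable correspondence over a separable nuclear C*-algebra $\fB$ is nuclear, and the inclusion of $\fB$ in it is a $KK$-equivalence; see \cite[Theorem 4.4]{Pim} and \cite[Sections 7 and 8]{Kat}. A \textit{Kirchberg algebra} is a separable, nuclear, simple and purely infinite C*-algebra. It is either unital or stable, by Zhang's dichotomy. By the Kirchberg--Phillips theorem, every isomorphism between the $K$-groups of two stable Kirchberg algebras satisfying the universal coefficient theorem (UCT) is induced by a $*$-isomorphism. The same is true in the unital case, provided that the class of the unit is preserved. See \cite[Chapters 4 and 8]{Ror}.

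\begin{thm}\label{T:structure}
Suppose that $\|\phi\|=1$ and $\phi$ is not inner. The ideal $\I_\phi$ generated by $p$ is the smallest non-zero ideal of $\U_\phi$. It is a Kirchberg algebra satisfying the UCT, and there is an exact sequence
\begin{equation}\label{E:ses}
 0\longrightarrow\I_\phi\longrightarrow\U_\phi\longrightarrow\Q_\phi\longrightarrow0 .
\end{equation}
If $\|\phi^{(n)}\|<1$ for some $n$, then $\U_\phi\simeq\O_\infty$. Otherwise $\I_\phi$ is stable, with
\[ K_0(\I_\phi)=0 \qand K_1(\I_\phi)\simeq\rC(E_\phi,\bZ)/\bZ1 . \]
\end{thm}

\begin{proof}
By Lemma~\ref{L:pi}, every non-zero ideal contains $p$. So $\I_\phi$ is the smallest one, and it is simple and essential. If $y^*wy=p$, then $w^{1/2}yy^*w^{1/2}$ is a projection equivalent to $p$ in the hereditary subalgebra generated by $w$. Since $p$ is infinite, $\I_\phi$ is purely infinite.

The quotient $\U_\phi/\I_\phi$ is universal for a unitary $u$ and an isometry $v$ with $uv=v\phi(u)$. This relation makes the normal element $\phi(u)$ isometric, and hence unitary. Therefore $u^*v=v\phi(u)^*$, and so $f(u)v=vf(\phi(u))$ for all $f\in\CT$. It follows that $\phi$ maps the spectrum of $u$ into itself, so that this spectrum lies in $E_\phi$. Conversely, the generators $z|_{E_\phi}$ and $v$ of $\Q_\phi$ satisfy the relation. This proves \eqref{E:ses}.

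The algebras $\U_\phi$ and $\Q_\phi$ are separable and nuclear, and they are $KK$-equivalent to $\fT$ and $\rC(E_\phi)$ respectively. So they satisfy the UCT, and then $\I_\phi$ is nuclear and satisfies it too. Since $E_\phi$ is homeomorphic to a compact subset of the line,
\[
 K_0(\U_\phi)=\bZ[1]\simeq\bZ,\quad K_0(\Q_\phi)=\rC(E_\phi,\bZ),\quad
 K_1(\U_\phi)=K_1(\Q_\phi)=0 .
\]
If $E_\phi$ is empty, then $\U_\phi=\I_\phi$ is a unital Kirchberg algebra with the invariant of $\O_\infty$. Otherwise $\I_\phi$ is a proper essential ideal. So it is non-unital, and hence stable. The six-term sequence of \eqref{E:ses} becomes
\[
 0\to K_0(\I_\phi)\to\bZ\to\rC(E_\phi,\bZ)\xrightarrow{\ \delta_\phi\ }K_1(\I_\phi)\to0 ,
\]
where $\bZ$ is mapped injectively onto the constants. This gives the stated groups.
\end{proof}

For example, the envelope is $\O_2$ for $\phi(z)=z/2$, and it is $\O_\infty$ for $\phi(z)=(1-z)/2$. For $\phi(z)=(1+z)/2$ we have $E_\phi=\{1\}$, and the envelope is an extension of $\fT$ by $\O_2\otimes\fK$.

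To classify the extensions \eqref{E:ses}, we need two more facts. Let $\Q$ be separable, unital and nuclear, and let $\I$ be a stable Kirchberg algebra. Call a unital extension of $\Q$ by $\I$ \textit{trivial} if it splits by a unital $*$-homomorphism. Let $\operatorname{Ext}_u(\Q,\I)$ be the group of unital extensions, modulo unitary equivalence by multipliers of $\I$ and addition of trivial extensions. First, there is an exact sequence
\begin{equation}\label{E:ext}
 K_0(\I)\to\operatorname{Ext}_u(\Q,\I)\to\operatorname{Ext}(\Q,\I)=KK^1(\Q,\I),
\end{equation}
due to Skandalis and proved in \cite{MT}. Second, by Kirchberg's absorption theorem (see \cite{EK}), adding a trivial extension to a unital essential extension does not change its unitary equivalence class.

\begin{thm}\label{T:class}
Let $\phi,\psi\in\AD$ be non-inner functions of norm $1$. Then $\U_\phi\simeq\U_\psi$ if and only if $\Q_\phi\simeq\Q_\psi$. In particular, the C*-envelope depends only on the topological conjugacy class of the boundary system.
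\end{thm}

\begin{proof}
An isomorphism of $\U_\phi$ onto $\U_\psi$ matches the smallest non-zero ideals, and so induces an isomorphism of the quotients.

Conversely, let $\theta:\Q_\phi\to\Q_\psi$ be an isomorphism. If these algebras are zero, then both envelopes are $\O_\infty$. Otherwise, $\delta_\phi$ and $\delta_\psi$ are surjections with kernel $\bZ[1]$, and $\theta_*[1]=[1]$. By the Kirchberg--Phillips theorem, there is an isomorphism $\gamma:\I_\phi\to\I_\psi$ with $\gamma_*\delta_\phi=\delta_\psi\theta_*$. Using $\theta$ and $\gamma$, regard $\U_\phi$ and $\U_\psi$ as unital essential extensions of $\Q=\Q_\phi$ by $\I=\I_\phi$. They have the same boundary maps in $K$-theory.

The group $K_0(\Q)=\rC(E_\phi,\bZ)$ is free and $K_1(\Q)=0$. So the UCT \cite{RS} identifies $KK^1(\Q,\I)$ with $\operatorname{Hom}(K_0(\Q),K_1(\I))$ by means of the boundary map. Hence the two extensions agree in $KK^1(\Q,\I)$. As $K_0(\I)=0$, they agree in $\operatorname{Ext}_u(\Q,\I)$ by \eqref{E:ext}. By absorption they are unitarily equivalent, and thus $\U_\phi\simeq\U_\psi$.
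\end{proof}

Finally, we ask whether every $*$-representation of the envelope restricts to a maximal representation of the semicrossed product. For separable algebras, this is Arveson's \textit{hyperrigidity} \cite{Arv2}.

\begin{thm}\label{T:hyper}
The algebra $\AD\times_\alpha\bZ^+$ is hyperrigid if and only if $\phi$ is a non-constant finite Blaschke product or $\|\phi\|<1$.
\end{thm}

\begin{proof}
We go through the cases of Theorem~\ref{T:disk}. In case (1), both generators are unitary in the envelope, and a unitary is a direct summand of any contractive dilation.

In cases (2) and (4), the envelope has a representation $(A,T)$ on a space $\H$ with a unit vector $x$ such that $T^*x=0$ and $Ax=\phi(0)x$. In case (2), let $A=\phi(0)I$ and let $T$ be the unilateral shift. In case (4), use $\F\otimes_\fT\ell^2$ and $x=\Omega\otimes\xi$, where $\xi$ is a unit eigenvector of $\fa$ for $\phi(0)\in\bD$. Then $A\oplus0$ and $\begin{sbmatrix}T&x\\0&0\end{sbmatrix}$ form a covariant extension on $\H\oplus\bC$ which $\H$ does not reduce. So $(A,T)$ is not maximal.

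Now let $r=\|\phi\|<1$, and let $(A,T)$ come from a representation of $\O_2$ on $\H$. Put $B=\phi(A)$ and $P=I-A^*A$. Then
\[ PT\H=P\H \qand \|PTh\|^2=\|h\|^2-\|Bh\|^2 , \]
because $s_2s_2^*=p$ and $\ft^*p\ft=d$. Let $(\tilde A,\tilde T)$ be a maximal dilation on $\K$. It also comes from a representation of $\O_2$, and we must show that $\H$ reduces it. Since $A^*$ and $T$ are isometries, $\tilde A^*|_\H=A^*$ and $\tilde T|_\H=T$. It suffices to prove that $\tilde A\H\subset\H$. For then the Cuntz isometries $\tilde S_1,\tilde S_2$ on $\K$ restrict to those on $\H$, and $\H=\tilde S_1\H\oplus\tilde S_2\H$ is invariant for their adjoints.

Let $U^*$, acting on $\L$, be the minimal unitary extension of $A^*$. The subspaces $U^n\H$ increase to a dense subspace of $\L$, and
\[ \L\ominus\H=\bigoplus_{i\ge0}U^{i+1}P\H . \]
Since $\tilde AA^*h=h$, the formula $CU^nh=\tilde A^nh$ defines a contraction $C:\L\to\K$. It fixes $\H$ and satisfies $CU=\tilde AC$. Set $\beta=\|P_\H^\perp C\|$. For $h_0,\dots,h_n\in\H$, put $y_{n+1}=0$,
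\[
 x=\sum_{i=0}^nU^{i+1}PTh_i \qand
 y_k=\sum_{i=k}^n\phi(U)^{i-k}(\phi(U)-B)h_i .
\]
The vectors $x$ are dense in $\L\ominus\H$, and each $y_k$ lies in $\L\ominus\H$. From $UPTh=UTh-TBh$ we obtain
\[
 Cx=\sum_i\tilde A^i(\tilde A\tilde T-\tilde TB)h_i
 =\tilde T\sum_i\phi(\tilde A)^i(\phi(\tilde A)-B)h_i=\tilde TCy_0 .
\]
Also $y_k+Bh_k=\phi(U)(y_{k+1}+h_k)$, where both sums are orthogonal. Therefore
\[
 \|y_k\|^2\le r^2\|y_{k+1}\|^2+r^2\|h_k\|^2-\|Bh_k\|^2
 \le\|y_{k+1}\|^2+r^2\|PTh_k\|^2 .
\]
Summing over $k$ yields $\|y_0\|\le r\|x\|$. As $\H$ is invariant for $\tilde T$,
\[ \|P_\H^\perp Cx\|=\|P_\H^\perp\tilde TP_\H^\perp Cy_0\|\le\beta r\|x\| . \]
Since $P_\H^\perp C$ vanishes on $\H$, this shows that $\beta\le r\beta$. Thus $\beta=0$, and $\tilde Ah=CUh\in\H$ for all $h\in\H$.
\end{proof}

\end{document}
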